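\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\allowdisplaybreaks

\title{Quasi-stationary distributions of general branching processes in random environment and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find all quasi-stationary distributions of a Galton--Watson process in an i.i.d.\ non-lattice environment, and the exact domain of attraction of each. The offspring laws are only assumed to have positive finite means. The quasi-stationary distributions form a one-parameter family, and the logarithmic tail exponent of the initial law decides which one is selected. We also prove a Yaglom theorem that is uniform over all initial population sizes. It shows exactly how large the initial population must be to affect the conditional limit. The same results hold for continuous-state branching processes in a L\'evy environment, for every finite-mean branching mechanism satisfying Grey's condition. In arithmetic environments the family is infinite-dimensional, and we describe it for Galton--Watson processes under a logarithmic moment condition.
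\end{abstract}

\section{Introduction}

A Galton--Watson process in a random environment (GWRE), in the sense of Smith and Wilkinson \cite{sw}, is built from i.i.d.\ random probability generating functions $f,f_1,f_2,\dots$. Given these functions, the individuals of generation $n-1$ reproduce independently according to $f_n$, so that the population sizes satisfy
\[
\E[s^{Z_n}\mid Z_0,\dots,Z_{n-1},f_1,f_2,\dots]=f_n(s)^{Z_{n-1}},\qquad 0\le s\le 1.
\]
We assume that $m=f'(1)$ lies in $(0,\infty)$ almost surely, and we write $S_n=\sum_{i\le n}\log f_i'(1)$ and $X=S_1$.

The process is subcritical when $\E X<0$. It is then called weakly, intermediately or strongly subcritical according as $\E[X\e^X]$ is positive, zero or negative. Under regularity and moment conditions, the law of $Z_n$ given $Z_n>0$ converges in each regime to the so-called Yaglom limit; see Geiger et al.\ \cite{gkv} and Afanasyev et al.\ \cite{abkv}. Bansaye \cite{bansaye} showed that in the last two regimes this limit is the same for all initial population sizes, and he asked what happens in the first.

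His question belongs to a larger one: which laws can describe a population conditioned on long survival, and which initial conditions lead to each of them? For a constant environment this problem has a long history. Seneta and Vere-Jones \cite{svj} found a one-parameter family of quasi-stationary distributions (QSDs) of the subcritical Galton--Watson process. Rubin and Vere-Jones \cite{rvj} related their domains of attraction to regular variation, and Maillard \cite{maillard} described all QSDs, which form a much larger set. Lambert \cite{lambert} classified the QSDs of continuous-state branching processes.

In a random environment, the existing solution concerns one exactly solvable model, the stable continuous-state branching process in a Brownian environment. Li, Zheng and Zhou \cite{lzz} computed its Yaglom limit and found that it does not depend on the initial state. Li \cite{li} then obtained all its QSDs and their domains of attraction. These proofs rest on Kummer functions and on exact formulas for exponential functionals of Brownian motion, which have no counterpart for general offspring laws or environments. Here we solve the problem for all GWREs with a non-lattice environment, and at the same time for their continuous-state analogs.

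The continuous-state model is the following. Let $(S_t)_{t\ge0}$ be a L\'evy process, put $X=S_1$, and let
\[
\psi(u)=a_0u^2+\int_0^\infty(\e^{-uy}-1+uy)\,\pi(\d y),\qquad a_0\ge0,\quad \int_0^\infty (y\wedge y^2)\,\pi(\d y)<\infty .
\]
A linear term in $\psi$ can be absorbed into $S$. We assume Grey's condition $\int_1^\infty \d u/\psi(u)<\infty$, without which the process never hits zero. The continuous-state branching process in the L\'evy environment $S$ (CBLRE) was constructed by He et al.\ \cite{hlx} and Palau and Pardo \cite{pp}. Given $S$, it is a time-inhomogeneous branching process with
\begin{equation}\label{cb}
\E^z[\e^{-uZ_t}\mid S]=\e^{-zw(0)},\quad\text{where}\quad
w(r)=u\e^{S_t}-\int_r^t\e^{S_s}\psi\big(\e^{-S_s}w(s)\big)\,\d s,\quad 0\le r\le t.
\end{equation}

To treat both models together, we set
\[
\begin{array}{llll}
E=\{1,2,\dots\},& b=1,& \phi_z(u)=1-(1-u)^z&\text{for a GWRE},\\[2pt]
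E=(0,\infty),& b=\infty,& \phi_z(u)=1-\e^{-zu}&\text{for a CBLRE},
\end{array}
\]
with $\phi_0\equiv0$ and $\phi_\infty\equiv1$. The \emph{transform} of a finite measure $\mu$ on $\bar E=E\cup\{\infty\}$ is
\[
\hat\mu(u)=\int\phi_z(u)\,\mu(\d z),\qquad 0<u\le b.
\]
Weak convergence of probability measures on $\bar E$ is denoted by $\Rightarrow$. It is equivalent to pointwise convergence of the transforms. For an initial law $\mu$ on $E$ put
\[
\Y_t\mu=\P^\mu(Z_t\in\cdot\mid Z_t>0).
\]
A law $\nu$ on $E$ is a QSD if $\Y_t\nu=\nu$ for all $t$. Its \emph{eigenvalue} is $\P^\nu(Z_1>0)$.

We assume throughout that $\P(X=0)<1$. We call $X$ \emph{lattice} if $X\in a+d\mathbb Z$ almost surely for some $a\in\mathbb R$ and $d>0$, and \emph{arithmetic} if one can take $a=0$. The function
\[
\Lambda(\theta)=\E[\e^{\theta X}]\in(0,\infty],\qquad 0\le\theta\le1,
\]
is lower semicontinuous, and strictly convex where it is finite. Let $\theta_*$ be its unique minimizer on $[0,1]$. Then $\Lambda$ is continuous and strictly decreasing on $[0,\theta_*]$, and $\theta_*>0$ exactly when $\Lambda(\theta)<1$ for some $\theta\in(0,1]$.

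Our first three theorems apply to both models.

\begin{theorem}[Classification]\label{thm1}
A QSD exists if and only if $\theta_*>0$. In that case:
\begin{itemize}
\item[(i)] The eigenvalues of the QSDs are exactly the numbers $\Lambda(\theta)$, $0<\theta\le\theta_*$.
\item[(ii)] For each such $\theta$ there is exactly one QSD $\nu_\theta$ with eigenvalue $\Lambda(\theta)$ whose transform varies regularly at $0$. The index is $\theta$. If $\theta<1$, the tail of $\nu_\theta$ varies regularly with index $-\theta$.
\item[(iii)] If $X$ is not arithmetic, or if $\theta=1$, then $\nu_\theta$ is the only QSD with eigenvalue $\Lambda(\theta)$.
\end{itemize}
\end{theorem}

We complete the family by $\nu_0=\delta_\infty$, and we use the convention $-\log0=\infty$.

\begin{theorem}[Domains of attraction]\label{thm2}
Suppose that $\theta_*>0$ and that $X$ is non-lattice. For every law $\mu$ on $E$ and every $\theta\in[0,\theta_*]$, the following are equivalent:
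\begin{itemize}
\item[(a)] $\Y_t\mu\Rightarrow\nu_\theta$ as $t\to\infty$;
\item[(b)] $\P^\mu(Z_t>0)^{1/t}\to\Lambda(\theta)$ as $t\to\infty$;
\item[(c)] $\displaystyle\theta_*\wedge\frac{-\log\mu([x,\infty))}{\log x}\to\theta$ as $x\to\infty$.
\end{itemize}
If the expression in \textup{(c)} has no limit, then $\Y_t\mu$ does not converge.
\end{theorem}

The third theorem describes how the conditioned population depends on a deterministic initial state. For non-lattice $X$ and $c\in[0,\infty)$, let $\vartheta(c)\in[0,\theta_*]$ be the unique minimizer of $\theta\mapsto c\theta+\log\Lambda(\theta)$ on $[0,1]$, and put $\vartheta(\infty)=0$. The function $\vartheta$ is continuous and nonincreasing on $[0,\infty]$. When $\theta_*>0$, we have $\vartheta(c)=\theta_*$ if and only if $c\le c_*$, where
\[
c_*=-\E[X\e^{\theta_*X}]/\Lambda(\theta_*)\ge0 .
\]

\begin{theorem}[Uniform Yaglom theorem]\label{thm3}
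Suppose that $\theta_*>0$ and that $X$ is non-lattice. Let $\mathrm{dist}$ be any metric for weak convergence on $\bar E$. Then
\[
\lim_{t\to\infty}\ \sup_{z\in E,\ z\ge1}\ \mathrm{dist}\Big(\P^z(Z_t\in\cdot\mid Z_t>0),\ \nu_{\vartheta(t^{-1}\log z)}\Big)=0 .
\]
In particular, for initial states $z_t\ge1$ we have $\Y_t\delta_{z_t}\Rightarrow\nu_{\theta_*}$ if and only if $\limsup_{t\to\infty}t^{-1}\log z_t\le c_*$.
\end{theorem}

The last theorem completes the classification for GWREs, and shows that the hypotheses on $X$ in Theorems \ref{thm1}(iii) and \ref{thm2} are sharp. For $0<\theta<1$, $d>0$ and a probability measure $\omega$ on $[0,d)$, define a positive, continuous, $d$-periodic function by
\begin{equation}\label{pomega}
p_\omega(y)=\int_{[0,d)}\sum_{k\in\mathbb Z}\e^{-\theta(y+r+kd)}\big(1-\exp(-\e^{y+r+kd})\big)\,\omega(\d r).
\end{equation}

\begin{theorem}[Lattice environments]\label{thm4}
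Consider a GWRE and write $f(s)=\sum_kf[k]s^k$. Let $0<\theta\le\theta_*$ with $\theta<1$, and assume that
\begin{equation}\label{logmom}
\E\Big[\frac{1+m^\theta}{m}\sum_{k\ge1}k(\log k)^3f[k]\Big]<\infty .
\end{equation}
\begin{itemize}
\item[(i)] Suppose that $X$ is arithmetic with maximal span $d$. Then the QSDs $\nu$ with eigenvalue $\Lambda(\theta)$ are in one-to-one correspondence with the probability measures $\omega$ on $[0,d)$, through the relation
\[
\hat\nu(u)\sim \mathrm{const}\cdot\hat\nu_\theta(u)\,p_\omega(\log u),\qquad u\downarrow0 .
\]
\item[(ii)] If $X$ is lattice, then some initial law satisfies \textup{(b)} but not \textup{(a)} of Theorem \ref{thm2}.
\end{itemize}
\end{theorem}

\begin{remark}
The model of \cite{lzz,li} is the case $\psi(u)=\mathrm{const}\cdot u^{1+\beta}$, $S_t={\bf m}t+\sigma B_t$ with ${\bf m}<0$. There $\theta_*=1\wedge(-{\bf m}/\sigma^2)$, and those papers give $\hat\nu_\theta$ in closed form. The shape of criterion (c), and the appearance of $\nu_\theta$ from exponentially large initial states, were discovered by Li \cite{li} in that model.
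\end{remark}

\begin{remark}
Theorems \ref{thm1}--\ref{thm3} require no second moment and no $x\log x$ condition, and they allow $\E\e^X=\infty$. For a fixed initial state, Theorem \ref{thm3} answers Bansaye's question in every non-lattice environment with $\theta_*>0$. The threshold $c_*$ is zero in the weakly and intermediately subcritical regimes, as long as $\E\e^X<\infty$, so there every exponentially large initial population changes the limit. In the strongly subcritical regime $c_*>0$, and initial populations up to $\e^{c_*t+o(t)}$ are forgotten.
\end{remark}

\begin{remark}
For a non-lattice GWRE, Theorem \ref{thm2} applied to the law with transform $u^\theta$ gives the formula
\[
\sum_{k\ge1}\nu_\theta(\{k\})s^k=1-\lim_{n\to\infty}\frac{\E[(1-f_1\circ\dots\circ f_n(s))^\theta]}{\E[(1-f_1\circ\dots\circ f_n(0))^\theta]} .
\]
Moreover, $\Y_n\mu$ is a mixture of the laws $\Y_n\delta_z$. By Theorem \ref{thm3}, all its limit points are therefore mixtures of the $\nu_\theta$, $0\le\theta\le\theta_*$, whatever $\mu$ is. A constant environment is arithmetic, and Theorem \ref{thm4}(i) is the counterpart of Maillard's description \cite{maillard}, which needs no condition like \eqref{logmom}.
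\end{remark}

\section{Proofs}

We work with the dual chain of Smith and Wilkinson \cite{sw} and its continuous-state version. The letter $C$ denotes finite positive constants that may change from line to line.

For a GWRE put $g^{(t)}(u)=1-f_1\circ\dots\circ f_t(1-u)$. For a CBLRE let $g^{(t)}(u)$ be the number $w(0)$ in \eqref{cb}, extended to $u=\infty$ by monotonicity. In both cases $g^{(t)}$ is an increasing concave map of $(0,b]$ into itself, and $g^{(t)}(u)/u\uparrow\e^{S_t}$ as $u\downarrow0$. The operators $T_tF(u)=\E F(g^{(t)}(u))$ form a semigroup, and $T_t\hat\mu(u)=\E^\mu[\phi_{Z_t}(u)]$. For a CBLRE these facts are in \cite[Section 2 and Theorems 3.4, 3.6]{hlx}. Thus
\begin{equation}\label{dual}
\P^\mu(Z_t>0)=T_t\hat\mu(b),\qquad \widehat{\Y_t\mu}=\frac{T_t\hat\mu}{T_t\hat\mu(b)} .
\end{equation}
Write $g=g^{(1)}$, $m=g'(0)$ and $T=T_1$.

\begin{lemma}\label{top}
We have $g(b)<\infty$ almost surely, and $\E[g(b)^{\theta_*}]<\infty$.
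\end{lemma}

\begin{proof}
Only the CBLRE needs an argument. Let $L=\sup_{s\le1}\e^{S_s}$. Since $\psi(x)/x$ increases, \eqref{cb} gives $(w/L)'\ge\psi(w/L)$ almost everywhere. Hence $\int_{w(0)/L}^\infty\d x/\psi(x)\ge1$, and Grey's condition yields $g(\infty)\le CL$. By the strong Markov property,
\[
\P\big(\sup\nolimits_{s\le1}S_s>x\big)\,\P\big(\inf\nolimits_{s\le1}S_s\ge-y\big)\le\P(S_1\ge x-y).
\]
The second factor is positive for large $y$, so $\Lambda(\theta_*)<\infty$ implies $\E L^{\theta_*}<\infty$.
\end{proof}

Let $g_1,g_2,\dots$ be independent copies of $g$, and let $m_i=g_i'(0)$. From now on $S_n=\sum_{i\le n}\log m_i$. The dual chain is
\[
U_n=U_n(u)=g_n\circ\dots\circ g_1(u),\qquad U_0=u.
\]
It satisfies $T^nF(u)=\E F(U_n(u))$, and
\begin{equation}\label{lin}
U_n\le U_i\,\e^{S_n-S_i},\qquad 0\le i\le n .
\end{equation}
For $0\le\alpha\le\theta_*$, let $\P_\alpha$ be the law under which the $g_i$ are i.i.d.\ with distribution $\Lambda(\alpha)^{-1}\E[m^\alpha;g\in\cdot\,]$. Put $M_\alpha(\mu)=\int z^\alpha\mu(\d z)$. We have $\frac12(1\wedge zu)\le\phi_z(u)\le1\wedge zu\le(zu)^\alpha$. So Lemma \ref{top} and \eqref{lin} with $i=1$ give, for $n\ge1$ and $0\le\alpha\le\theta_*$,
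\begin{equation}\label{mom}
\E[U_n(b)^\alpha]\le C\Lambda(\alpha)^n,\qquad \P^\mu(Z_n>0)\le CM_\alpha(\mu)\Lambda(\alpha)^n .
\end{equation}
In particular, $U_n(b)\to0$ in probability if $\theta_*>0$.

Let $\cC$ be the set of bounded nondecreasing functions $F:(0,b]\to(0,\infty)$ such that $F(u)/u$ is nonincreasing. It contains the transforms of all nonzero finite measures, and $T_t\cC\subset\cC$. We often use that
\begin{equation}\label{lip}
|\log F(u)-\log F(v)|\le|\log u-\log v|,\qquad F\in\cC,\quad u,v<\infty .
\end{equation}
For $\theta\in(0,1]$, the property that $F(u)/u^\theta$ is nonincreasing is also preserved by $T_t$, because $g^{(t)}$ increases and $g^{(t)}(u)/u$ decreases.

Without moment conditions, $U_n$ need not be comparable with $\e^{S_n}$. We therefore avoid exact asymptotics altogether, and Section \ref{s1} estimates survival probabilities only on the exponential scale.

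Section \ref{s2} solves the equation $TH=\lambda H$. The main point is that the dual chain, transformed by any solution $H$, crosses small levels with a tight overshoot. This forces $H$ to behave like a power near $0$, up to a periodic factor in the arithmetic case, and it allows two solutions to be compared.

Section \ref{s3} turns the exponential estimates into a ratio limit theorem. It does so by exchanging a block of the environment for a block that is one step longer and has almost the same effect. Section \ref{s4} treats lattice environments.

\subsection{Survival on the exponential scale}\label{s1}

Put $J(c)=\min_{0\le\alpha\le1}\{c\alpha+\log\Lambda(\alpha)\}$ for $0\le c<\infty$, and $J(\infty)=0$. The minimum is attained in $[0,\theta_*]$, and $J(c)\to0$ as $c\to\infty$. For a GWRE with a fixed initial state, the next lemma goes back to Dekking \cite{dekking} and Liu \cite{liu}.

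\begin{lemma}\label{ld}
If $t\to\infty$ and $z\ge1$ varies so that $t^{-1}\log z\to c\in[0,\infty]$, then
\[
t^{-1}\log\P^z(Z_t>0)\to J(c).
\]
\end{lemma}

\begin{proof}
By monotonicity in $t$ and $z$, we may assume that $t=n$ is an integer and that $c<\infty$. The upper bound follows from \eqref{mom}.

For the lower bound fix $\epsilon\in(0,1)$. Put $m_i^\epsilon=(g_i(\epsilon)\wedge1)/\epsilon$, $S^\epsilon_n=\sum_{i\le n}\log m^\epsilon_i$ and $\Lambda_\epsilon(\alpha)=\E[(m_1^\epsilon)^\alpha]$. Concavity gives $g_i(u)\ge m_i^\epsilon(u\wedge\epsilon)$, so by induction
\[
U_n(b)\ge\epsilon\exp\min_{0\le k\le n}(S_n^\epsilon-S^\epsilon_k).
\]
At least one of the $n$ cyclic shifts of the increments satisfies $S^\epsilon_k\le(k/n)S_n^\epsilon$ for all $k\le n$. For that shift the minimum above equals $S_n^\epsilon\wedge0$. Since the increments are exchangeable and $z\ge1$,
\begin{equation}\label{cyc}
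\P^z(Z_n>0)\ge\tfrac12\E[1\wedge zU_n(b)]\ge\frac{\epsilon}{2n}\,\E[1\wedge z\e^{S_n^\epsilon}].
\end{equation}

Let $\alpha$ minimize $c\alpha+\log\Lambda_\epsilon(\alpha)$ on $[0,1]$, and let $J_\epsilon(c)$ be the minimum. Tilt the law of each $g_i$ by $(m_i^\epsilon)^\alpha$, denote the new expectation by $\tilde\E$, and let $y=c+\tilde\E\log m_1^\epsilon$. This is the derivative of the minimized function at $\alpha$. So $y=0$ if $0<\alpha<1$, $y\le0$ if $\alpha=1$, and $y\ge0$ if $\alpha=0$. In each case $y$ is finite, because $m_1^\epsilon$ is bounded, and $y\wedge0=\alpha y$. With $V_n=\log z+S_n^\epsilon$, the law of large numbers gives
\[
\E[1\wedge\e^{V_n}]=z^\alpha\Lambda_\epsilon(\alpha)^n\,\tilde\E\big[\e^{(V_n\wedge0)-\alpha V_n}\big]\ge\e^{nJ_\epsilon(c)-o(n)} .
\]
As $\epsilon\downarrow0$, the continuous functions $\Lambda_\epsilon$ increase to $\Lambda$ on the compact set $[0,1]$. Hence $J_\epsilon(c)\uparrow J(c)$, and \eqref{cyc} gives the lower bound.
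\end{proof}

Since $\phi_z\ge(z\wedge1)\phi_1$, the case $c=0$ shows that every initial law satisfies
\begin{equation}\label{rho}
\liminf_{t\to\infty}\P^\mu(Z_t>0)^{1/t}\ge\Lambda(\theta_*).
\end{equation}

The second half of the next proof localizes the initial state between two exponential levels, as Li \cite{li} does in the Brownian case.

\begin{lemma}\label{tauber}
Under the assumptions of Theorem \ref{thm2}, conditions \textup{(b)} and \textup{(c)} are equivalent. They imply that $M_\alpha(\mu)<\infty$ for $0\le\alpha<\theta$.
\end{lemma}

\begin{proof}
Write $a_n=\P^\mu(Z_n>0)$, $\bar\mu(x)=\mu([x,\infty))$ and $r(x)=-\log\bar\mu(x)/\log x$. By monotonicity it suffices to consider integer times, and the upper and lower limits of $r$ can be computed along any sequence $x=\e^{cn}$ with $c>0$. Note that $\liminf r\ge\theta$ implies the assertion about moments.

For $0<\beta<\theta_*$ put $c_\beta=-\Lambda'(\beta)/\Lambda(\beta)>0$. This is continuous and decreasing in $\beta$. Since $\log\Lambda$ is strictly convex,
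\begin{equation}\label{strict}
J(c_\beta)=\beta c_\beta+\log\Lambda(\beta),\qquad\text{and}\qquad J(c_\beta)<\theta c_\beta+\log\Lambda(\theta)\quad\text{if }\beta\ne\theta .
\end{equation}
Lemma \ref{ld} and monotonicity in the initial state give
\begin{equation}\label{low}
a_n\ge\bar\mu(\e^{c_\beta n})\,\e^{\beta c_\beta n}\Lambda(\beta)^n\e^{-o(n)} .
\end{equation}

Assume (c). Letting $\alpha\uparrow\theta$ in \eqref{mom} gives $\limsup a_n^{1/n}\le\Lambda(\theta)$, a bound that is trivial for $\theta=0$. If $\theta=\theta_*$, then (b) follows from \eqref{rho}. If $\theta<\theta_*$, then $r(x)\to\theta$. So \eqref{low} gives $\liminf a_n^{1/n}\ge\Lambda(\beta)$ for all $\beta\in(\theta,\theta_*)$, and (b) follows again.

Assume (b). For $0<\beta<\theta$, \eqref{low} gives $\bar\mu(\e^{c_\beta n})\le\e^{-\beta c_\beta n+o(n)}$. Hence $\liminf r\ge\theta$, which proves (c) if $\theta=\theta_*$. Suppose that $\theta<\theta_*$ and take $\beta\in(\theta,\theta_*)$. By \eqref{mom}, for $0\le\alpha\le\theta$,
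\[
\int_{z<\e^{c_\beta n}}\P^z(Z_n>0)\,\mu(\d z)\le C\Lambda(\beta)^n\int_{z<\e^{c_\beta n}}z^\beta\mu(\d z)\le CM_\alpha(\mu)\,\e^{n(J(c_\beta)-\alpha c_\beta)} .
\]
Choose $\alpha<\theta$ close to $\theta$, or $\alpha=0$ if $\theta=0$. By \eqref{strict} and (b), the right side is $o(a_n)$. If $\theta=0$, it follows that $\bar\mu(\e^{c_\beta n})\ge a_n/2=\e^{-o(n)}$ for large $n$, which is (c).

If $\theta>0$, take also $\gamma\in(0,\theta)$. In the same way, the states $z>\e^{c_\gamma n}$ contribute at most $CM_\alpha(\mu)\e^{n(J(c_\gamma)-\alpha c_\gamma)}$ for $\gamma<\alpha<\theta$. This is $o(a_n)$ when $\alpha$ is close to $\theta$. Applying \eqref{mom} with exponent $\theta$ to the remaining states, we get for large $n$
\[
a_n/2\le C\bar\mu(\e^{c_\beta n})\,\e^{\theta c_\gamma n}\Lambda(\theta)^n .
\]
Thus $\limsup r\le\theta c_\gamma/c_\beta$. Letting $\beta,\gamma\to\theta$ proves (c).
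\end{proof}

\subsection{The eigenvalue equation}\label{s2}

In this subsection $\theta_*>0$.

\begin{lemma}\label{compact}
Let $0<\lambda\le1$, and let $\mu_k$ be laws on $\bar E$ such that $T\hat\mu_k-\lambda\hat\mu_k\to0$ pointwise on $(0,b]$. If $\lambda<1$, every subsequence of $(\mu_k)$ has a further subsequence that converges to a law $\nu$ on $E$ with $T\hat\nu=\lambda\hat\nu$. If $\lambda=1$, then $\mu_k\Rightarrow\delta_\infty$.
\end{lemma}

\begin{proof}
Pass to a subsequence that converges weakly to a law $\nu$ on the compact space $\bar E\cup\{0\}$. Then $\hat\mu_k\to H$, where $H(u)=\int\phi_z(u)\nu(\d z)$ for $u<\infty$ and $H(b)=1$. Bounded convergence gives $TH=\lambda H$ on $(0,b]$.

For a GWRE, clearly $\nu(\{0\})=0$. For a CBLRE we use that $g(\infty)<\infty$ and that $H$ is continuous on $(0,\infty)$. This gives $\lambda H(\infty-)=\E H(g(\infty))=\lambda$, so again $\nu(\{0\})=0$.

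It remains to find $\nu(\{\infty\})=H(0+)$. Letting $u\downarrow0$ in the equation gives $H(0+)=\lambda H(0+)$, so $H(0+)=0$ if $\lambda<1$. If $\lambda=1$, then $1=\E H(U_n(b))\to H(0+)$.
\end{proof}

For the rest of the subsection fix $\theta\in(0,\theta_*]$ and put $\lambda=\Lambda(\theta)<1$. By a \emph{solution} we mean a function $H\in\cC$ with $TH=\lambda H$. We construct one as a limit of normalized Green functions, which is a standard device for QSDs; see, for example, \cite{bj}.

\begin{proposition}\label{exist}
There is a law $\nu_\theta$ on $E$ such that $H_\theta=\hat\nu_\theta$ is a solution and $H_\theta(u)/u^\theta$ is nonincreasing.
\end{proposition}

\begin{proof}
Let $N$ have generating function $1-(1-s)^\theta$. For an integer $k\ge1$, the law of $kN$ has transform $F_k=\phi_k^\theta$. The function $F_k(u)/u^\theta$ is nonincreasing and at most $k^\theta$. Choose $\lambda_k\in(\lambda,1)$ with $\lambda_k\to\lambda$, and put
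\[
G_k=\sum_{n\ge0}\lambda_k^{-n}T^nF_k .
\]
By \eqref{mom}, $G_k$ is the transform of a finite measure on $E$. Moreover $G_k(u)/u^\theta$ is nonincreasing, and $TG_k=\lambda_k(G_k-F_k)$. For each $n$ we have $T^nF_k(b)\to1$ as $k\to\infty$, so $G_k(b)\to\infty$. Now apply Lemma \ref{compact} to $G_k/G_k(b)$.
\end{proof}

Uniqueness starts from a bound for the random walk. The bound holds also at $\theta=\theta_*$, where the walk may be recurrent under $\P_\theta$.

\begin{lemma}\label{green}
For all $j\ge0$,
\[
\sum_{n\ge0}\lambda^{-n}\,\P\big(S_n\ge-1,\ \min\nolimits_{i\le n}S_i\ge-j-1\big)\le C(1+j)^2 .
\]
\end{lemma}

\begin{proof}
Let $V_-$ and $V_+$ be the renewal functions of the strict descending and the weak ascending ladder heights under $\P_\theta$. The height distributions may be defective. Neither is the unit mass at $0$, so $V_\pm(x)\le C(1+x)$. Split the path at the first time it attains its minimum, and reverse time in the second piece. This gives
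\[
\sum_{n\ge0}\P_\theta\big(S_n\le x,\ \min\nolimits_{i\le n}S_i\ge-y\big)\le V_-(y)V_+(x+y),\qquad x,y\ge0 .
\]
The sum in the lemma equals $\sum_n\E_\theta[\e^{-\theta S_n};S_n\ge-1,\min_{i\le n}S_i\ge-j-1]$. It is therefore at most $C\sum_{x=0}^\infty\e^{-\theta(x-1)}(2+j)(2+j+x)$.
\end{proof}

Given a solution $H$ and $u\in(0,b]$, let $\Q_u$ be the law of $(g_i)_{i\ge1}$ that has density $\lambda^{-n}H(U_n(u))/H(u)$ with respect to $\P$ on $\sigma(g_1,\dots,g_n)$. We also write $\Q_u$ for its expectation. Under $\Q_u$, the sequence $(U_n)$ is a Markov chain with kernel
\[
Q(w,\d w')=\frac{H(w')}{\lambda H(w)}\,\P(g(w)\in\d w').
\]
Put $\tau_v=\inf\{n:U_n<v\}$.

\begin{lemma}\label{over}
Let $H$ be a solution. There are $\kappa>0$, $v_0\in(0,1]$ and $C$ such that
\begin{equation}\label{decay}
H(v)\le C(v/u)^\kappa H(u),\qquad 0<v\le u\le1,
\end{equation}
and such that, for $v\le v_0$, $u\in[v,b]$ and $K\ge1$,
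\begin{equation}\label{overshoot}
(1-CK^{-\kappa})H(u)\le\E\big[\lambda^{-\tau_v}H(U_{\tau_v}(u));\ \tau_v<\infty,\ U_{\tau_v}(u)\ge v/K\big]\le H(u).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,1)$ with $\P(g(1)\ge\epsilon)>\lambda$. For $u\le1$ we have $g(u)\ge ug(1)$, so $\lambda H(u)\ge\P(g(1)\ge\epsilon)H(\epsilon u)$. Iterating this gives \eqref{decay}.

The expectation in \eqref{overshoot} equals $H(u)\,\Q_u(\tau_v<\infty,U_{\tau_v}\ge v/K)$, which gives the upper bound. For the lower bound, let $N(B)$ be the number of times $n<\tau_v$ with $U_n\in B$. Put $B_j=[v\e^j,v\e^{j+1})\cap(0,b]$ for $j\ge0$.

Suppose that the chain starts at $w\in B_j$ and is in $B_j$ at a time $n<\tau_v$. Then \eqref{lin} forces $S_n\ge-1$ and $\min_{i\le n}S_i\ge-j-1$, while \eqref{lip} gives $H(U_n)\le\e H(w)$. By Lemma \ref{green} and the strong Markov property at the first visit to $B_j$,
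\begin{equation}\label{visits}
\Q_uN(B_j)\le C(1+j)^2,
\end{equation}
uniformly in $u$ and $v$.

If $b=1$, take $v_0=1$. If $b=\infty$, choose $v_0\in(0,1)$ with $\P(v_0\le g(1)\le g(\infty)\le1/v_0)\ge\frac12$. For every $w>1$ we then have $Q(w,[v_0,1/v_0])\ge H(v_0)/(2H(\infty))$. The interval $[v_0,1/v_0]$ meets a bounded number of blocks $B_j$, all with $j\le\log(1/(vv_0))$. So for $v\le v_0$,
\begin{equation}\label{visits2}
\Q_uN((1,\infty])\le C\,\Q_uN([v_0,1/v_0])\le C(1+|\log v|)^2 .
\end{equation}
Finitely many blocks cover $[v,1]$, so \eqref{visits} and \eqref{visits2} show that $\tau_v<\infty$ $\Q_u$-almost surely.

Finally, $Q(w,(0,v/K))\le H(v/K)/(\lambda H(w))$. By \eqref{decay}, this is at most $C(K\e^j)^{-\kappa}$ for $w\in B_j\cap(0,1]$, and at most $C(v/K)^\kappa$ for $w>1$. Summing over the position just before $\tau_v$, we obtain
\[
\Q_u(U_{\tau_v}<v/K)\le CK^{-\kappa}\Big(\sum_{j\ge0}(1+j)^2\e^{-\kappa j}+v^\kappa(1+|\log v|)^2\Big)\le CK^{-\kappa}.\qedhere
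\]
\end{proof}

The next lemma uses the Choquet--Deny theorem \cite[Section XI.9]{feller}: if $p$ is bounded and continuous and $p(y)=\E p(y+\xi)$ for all $y\in\mathbb R$, then every point of the support of $\xi$ is a period of $p$.

\begin{lemma}\label{scale}
Let $H$ be a solution. Every sequence $v\to0$ has a subsequence along which
\[
\frac{H(vx)}{H(v)}\to x^\theta p(\log x)\qquad\text{locally uniformly in }x\in(0,\infty).
\]
Here $p$ is positive, bounded and continuous, $p(0)=1$, and every point of the support of $X$ is a period of $p$.
\end{lemma}

\begin{proof}
Fix $K$ with $CK^{-\kappa}\le\frac12$ in \eqref{overshoot}. On the event in \eqref{overshoot} we have $H(U_{\tau_v})\le H(v)\le H(v)(KU_{\tau_v}/v)^\theta$. By \eqref{lin}, $\lambda^{-n}U_n^\theta$ is a nonnegative supermartingale under $\P$. Hence
\begin{equation}\label{growth}
H(u)\le2K^\theta(u/v)^\theta H(v),\qquad v\le v_0,\quad v\le u<\infty .
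\end{equation}

Put $h_v(x)=H(vx)/H(v)$. By \eqref{lip}, a subsequence of $h_v$ converges locally uniformly to a positive continuous function $h$ with $h(1)=1$. We have $\lambda h_v(x)=\E h_v(g(vx)/v)$, and $g(vx)/v\uparrow mx$ as $v\downarrow0$. By \eqref{growth}, the integrand is at most $1+C(mx)^\theta$, which is integrable. Thus $\lambda h(x)=\E h(mx)$. For $p(y)=\e^{-\theta y}h(\e^y)$, this equation and \eqref{growth} become
\[
p(y)=\E_\theta\,p(y+X),\qquad\text{and}\qquad p(y')\le Cp(y)\quad\text{for }y\le y' .
\]
In particular $p\le C$ on $[0,\infty)$. Since $0<\theta\le\theta_*$, the mean $\E_\theta X=\Lambda'(\theta-)/\lambda$ is finite and nonpositive. So for $y<0$, the first time $\sigma$ with $S_\sigma\le y$ is $\P_\theta$-almost surely finite. As $p(S_n)$ is a positive $\P_\theta$-martingale,
\[
p(y)\le C\,\E_\theta\,p(S_\sigma)\le Cp(0)=C .
\]
Thus $p$ is bounded, and the Choquet--Deny theorem applies.
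\end{proof}

\begin{proposition}\label{unique}
The function $H_\theta$ varies regularly at $0$ with index $\theta$, and every solution that varies regularly at $0$ is a multiple of $H_\theta$. A solution $H$ varies regularly at $0$ whenever $X$ is not arithmetic or $H(u)/u^\theta$ is nonincreasing.
\end{proposition}

\begin{proof}
If $X$ is not arithmetic, the periods of each limit $p$ in Lemma \ref{scale} are dense, so $p\equiv1$. If $H(u)/u^\theta$ is nonincreasing, then $p$ is monotone and has a nonzero period, so again $p\equiv1$. In both cases $H$ varies regularly with index $\theta$. Conversely, the index of any regularly varying solution is $\theta$, because $p$ is bounded.

Let $H$ be such a solution and put $R=H/H_\theta$. For fixed $K$, we have $R(w)/R(v)\to1$ as $v\to0$, uniformly in $w\in[v/K,v]$. The lower bound in \eqref{overshoot} for $H$ and the upper bound for $H_\theta$ give, for fixed $u$ and small $v$,
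\[
(1-CK^{-\kappa})H(u)\le H_\theta(u)\sup_{v/K\le w\le v}R(w).
\]
Letting $v\to0$ and then $K\to\infty$ yields $R(u)\le\liminf_{v\to0}R(v)$. Exchanging the two solutions yields $R(u)\ge\limsup_{v\to0}R(v)$. So $R$ is constant.
\end{proof}

\subsection{A ratio limit theorem}\label{s3}

The idea of comparing lengths $n$ and $n+1$ by exchanging one local pattern comes from Kesten's work on self-avoiding walks \cite{kesten}. In our setting, blocks of different lengths cannot in general be matched exactly. By \eqref{lip}, however, the error made in a single exchange is never amplified afterwards.

\begin{proposition}\label{ratio}
Suppose that $\theta_*>0$ and that $X$ is non-lattice. Let $\theta\in[0,\theta_*]$, $\lambda=\Lambda(\theta)$ and $\varepsilon>0$. There are $\delta>0$, $C$ and $n_0$ with the following property. If $(\theta-\delta)\vee0\le\alpha\le\theta$, and $F\in\cC$ satisfies $F(u)\le Mu^\alpha$ for all finite $u$, then
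\[
|T^{n+1}F(u)-\lambda T^nF(u)|\le\varepsilon\,T^nF(u)+CM\lambda^n\e^{-\delta n},\qquad n\ge n_0,\quad u\in(0,b].
\]
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ with $\e^{4\eta}(1+\eta)/(1-\eta)\le1+\varepsilon$. We write $x=\e^{\pm\eta}y$ to mean $\e^{-\eta}y\le x\le\e^\eta y$.

\emph{Step 1: two blocks with almost the same effect.} Since $X$ is non-lattice, the differences of points of its support generate a dense subgroup of $\mathbb R$. So there are points $y_0$ and $x_i,y_i$ $(1\le i\le\ell)$ of the support with $|\sum_{i=1}^\ell(x_i-y_i)-y_0|<\eta/2$. Put $s=\sum_{i=1}^\ell x_i$. Then $\P(|S_{\ell+j}-s|<\eta)>0$ for both $j=0$ and $j=1$. As $U_n(w)/w\uparrow\e^{S_n}$ when $w\downarrow0$, we can fix $u_0\in(0,1\wedge\e^{-s})$ so small that the events
\[
A_j=\{S_{\ell+j}\le s+\eta,\ U_{\ell+j}(u_0)\ge\e^{s-\eta}u_0\},\qquad j=0,1,
\]
have positive probability. On $A_j$,
\begin{equation}\label{block}
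\e^{s-\eta}\le U_{\ell+j}(w)/w\le\e^{S_{\ell+j}}\le\e^{s+\eta},\qquad 0<w\le u_0 .
\end{equation}
Fix also $k\ge1$ such that $D=\{U_k(b)\le u_0\}$ has positive probability.

\emph{Step 2: the exchange.} Let $\chi_i$ be the indicator that the shifted sequence $(g_{i+1},g_{i+2},\dots)$ lies in $D$. Let $\chi_{i,j}$ be $\chi_i$ times the indicator that $(g_{i+k+1},g_{i+k+2},\dots)$ lies in $A_j$. Put $L=k+\ell+1$, $N=\lfloor(n-1)/L\rfloor$ and $I=\{1,1+L,\dots,1+(N-1)L\}$, where $n\ge n_0=L+1$.

Fix $u\in(0,b]$ and $i\in I$, and put $G=T^{n-i-k-\ell}F\in\cC$. If $\chi_i=1$, then $U_{i+k}\le u_0$. The Markov property, \eqref{block} and \eqref{lip} therefore give
\[
\E[F(U_{n+j})\chi_{i,j}]=\E[G(U_{i+k+\ell+j})\chi_{i,j}]=\e^{\pm\eta}\,\P(A_j)\,\E[G(\e^sU_{i+k});\chi_i=1].
\]
The last expectation does not depend on $j$. Put $\bar\chi_j=N^{-1}\sum_{i\in I}\chi_{i,j}$ and $Y_j=\E[F(U_{n+j})\bar\chi_j]$. Averaging over $i$, we get
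\begin{equation}\label{swap}
Y_1/\P(A_1)=\e^{\pm2\eta}\,Y_0/\P(A_0).
\end{equation}

\emph{Step 3: the frequencies of the blocks.} Under $\P_\alpha$, the variables $\chi_{i,j}$, $i\in I$, are i.i.d.\ with mean $q_j(\alpha)=\P_\alpha(D)\P_\alpha(A_j)$. This mean is positive and continuous in $\alpha\in[0,\theta]$. Write $q_j=q_j(\theta)$. By \eqref{block},
\[
q_j=\e^{\pm\eta}\,\P_\theta(D)\,\e^{\theta s}\lambda^{-\ell-j}\,\P(A_j).
\]
So \eqref{swap} becomes
\begin{equation}\label{swap2}
Y_1/q_1=\e^{\pm4\eta}\,\lambda\,Y_0/q_0 .
\end{equation}

Let $\Omega_j=\{|\bar\chi_j-q_j|>\eta q_j\}$. By Hoeffding's inequality there is $\gamma>0$ such that $\P_\alpha(\Omega_j)\le C\e^{-2\gamma n}$ whenever $|q_j(\alpha)-q_j|\le\eta q_j/2$. Choose $\delta\in(0,\gamma]$ so small that every $\alpha$ allowed in the proposition satisfies this condition for $j=0,1$, and also $\Lambda(\alpha)\le\lambda\e^\gamma$. By \eqref{lin}, $F(U_{n+j})\le Mg_1(b)^\alpha\e^{\alpha(S_{n+j}-S_1)}$. The event $\Omega_j$ depends only on $g_2,\dots,g_n$. Hence, by Lemma \ref{top},
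\[
\E[F(U_{n+j});\Omega_j]\le CM\Lambda(\alpha)^n\,\P_\alpha(\Omega_j)\le CM\lambda^n\e^{-\delta n}.
\]
It follows that
\[
|Y_j/q_j-T^{n+j}F(u)|\le\eta\,T^{n+j}F(u)+CM\lambda^n\e^{-\delta n},\qquad j=0,1 .
\]
Together with \eqref{swap2} and the choice of $\eta$, this proves the proposition.
\end{proof}

As a consequence, the conditional law is close to $\nu_\theta$ whenever the bound \eqref{mom} with exponent near $\theta$ is sharp on the exponential scale.

\begin{corollary}\label{criterion}
Suppose that $\theta_*>0$ and that $X$ is non-lattice. Let $\theta\in[0,\theta_*]$, let $t_k\to\infty$, and let $\mu_k$ be laws on $E$. Assume that for every $\delta>0$ there is $\alpha\in[(\theta-\delta)\vee0,\theta]$ such that
\[
\P^{\mu_k}(Z_{t_k}>0)\ge M_\alpha(\mu_k)\,\Lambda(\theta)^{t_k}\e^{-o(t_k)} .
\]
Then $\Y_{t_k}\mu_k\Rightarrow\nu_\theta$.
\end{corollary}

\begin{proof}
Write $t_k=n+r$ with $n$ an integer and $0\le r<1$. The function $F=T_r\hat\mu_k$ satisfies $F(u)\le M_\alpha(\mu_k)\Lambda(\alpha)^ru^\alpha\le M_\alpha(\mu_k)u^\alpha$. Apply Proposition \ref{ratio} and divide by $T^nF(b)=\P^{\mu_k}(Z_{t_k}>0)$. By \eqref{dual}, the transforms $G_k$ of $\Y_{t_k}\mu_k$ satisfy
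\[
\limsup_{k\to\infty}\ \sup_u|TG_k(u)-\Lambda(\theta)G_k(u)|\le\varepsilon
\]
for every $\varepsilon>0$. If $\theta=0$, Lemma \ref{compact} gives the claim. If $\theta>0$, it gives relative compactness, and Proposition \ref{unique} identifies every limit as $\nu_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\nu$ be a QSD with eigenvalue $\lambda$. Then $T\hat\nu=\lambda\hat\nu$, and $\lambda\ge\Lambda(\theta_*)$ by \eqref{rho}. Suppose that $\lambda=1$. As $\hat\nu$ is strictly increasing, the equation at $u=b$ forces $g(b)=b$ almost surely. Then $b=1$, and $g(u)\ge u$ by concavity. The equation now forces $g(u)=u$, so $X=0$ almost surely, which is excluded. Thus $\Lambda(\theta_*)\le\lambda<1$. This means that $\theta_*>0$ and $\lambda=\Lambda(\theta)$ for a unique $\theta\in(0,\theta_*]$.

Conversely, let $0<\theta\le\theta_*$. For each $t$, the function $T_tH_\theta$ is a solution and $T_tH_\theta(u)/u^\theta$ is nonincreasing. By Proposition \ref{unique}, it is a multiple of $H_\theta$. So $\nu_\theta$ is a QSD, and its eigenvalue is $\Lambda(\theta)$. The uniqueness statements also follow from Proposition \ref{unique}; for $\theta=1$, note that $H(u)/u$ is nonincreasing for all $H\in\cC$. The statement about the tail is Karamata's Tauberian theorem \cite[Corollary 8.1.7]{bgt}.
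\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{tauber}, (b) and (c) are equivalent. They imply (a) by Corollary \ref{criterion}, applied with $\mu_k=\mu$ and $\alpha<\theta$, or with $\alpha=0$ if $\theta=0$.

Now suppose that $\Y_t\mu\Rightarrow\nu$ for some law $\nu$ on $\bar E$. By \eqref{dual} and bounded convergence,
\[
\frac{\P^\mu(Z_{n+1}>0)}{\P^\mu(Z_n>0)}=T\widehat{\Y_n\mu}(b)\to T\hat\nu(b).
\]
By \eqref{rho}, the limit equals $\Lambda(\theta')$ for some $\theta'\in[0,\theta_*]$. So (b) and (c) hold with $\theta'$. If $\nu=\nu_\theta$, then $\theta'=\theta$. This shows that (a) implies (b), and it proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{compact} and Proposition \ref{unique}, the map $\theta\mapsto\nu_\theta$ is continuous on $[0,\theta_*]$. Take sequences $t_k\to\infty$ and $z_k\ge1$ such that $t_k^{-1}\log z_k\to c\in[0,\infty]$, and put $\theta=\vartheta(c)$. Lemma \ref{ld} gives
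\[
\P^{z_k}(Z_{t_k}>0)=z_k^\theta\,\Lambda(\theta)^{t_k}\e^{o(t_k)} .
\]
So Corollary \ref{criterion} with $\alpha=\theta$ yields $\Y_{t_k}\delta_{z_k}\Rightarrow\nu_\theta$. By continuity, also $\nu_{\vartheta(t_k^{-1}\log z_k)}\Rightarrow\nu_\theta$. Since $[0,\infty]$ is compact, the uniform convergence follows. The last assertion holds because $\theta\mapsto\nu_\theta$ is injective and $\vartheta(c)=\theta_*$ exactly for $c\le c_*$.
\end{proof}

\subsection{Lattice environments}\label{s4}

We now consider a GWRE satisfying \eqref{logmom}, with $0<\theta\le\theta_*$, $\theta<1$ and $\lambda=\Lambda(\theta)$. The measures $\Q_u$ are those associated with $H_\theta$. By \eqref{lin}, the sequence $W_n=U_n\e^{-S_n}$ decreases to a limit $W$. If $X\in d\mathbb Z$, then $\log U_n$ and $\log W_n$ agree modulo $d$. The dual chain thus has a limiting phase when $W>0$, and this phase produces the additional QSDs.

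\begin{lemma}\label{phase}
For every $u\in(0,1]$, we have $U_n\to0$ and $W>0$ $\Q_u$-almost surely. For every bounded and uniformly continuous function $p$,
\begin{equation}\label{bdry}
\Q_u[p(\log W)]-p(\log u)\to0\qquad\text{as }u\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $I_j=(\e^{-j-1},\e^{-j}]$ for $j\ge0$, and let $\rho_j(u)$ be the $\Q_u$-probability that the chain visits $I_j$. If $U_0$ and $U_n$ both lie in $I_j$, then \eqref{lin} and $U_i\le1$ give $S_n\ge-1$ and $S_n-S_i\ge-j-1$ for all $i\le n$. Reversing time and using Lemma \ref{green}, we see that the expected number of visits to $I_j$ under $\Q_u$ is at most $C(1+j)^2\rho_j(u)$. In particular $U_n\to0$.

We have $W=u\prod_{n\ge0}(1-\Delta_n)$, where $\Delta_n=1-U_{n+1}/(m_{n+1}U_n)\in[0,1)$. Since $H_\theta(w)/w^\theta$ is nonincreasing, $H_\theta(g(w))/H_\theta(w)\le1+m^\theta$. Also $kw-\phi_k(w)\le kw(1\wedge kw)$. So, given $U_n=w\in I_j$, the conditional $\Q_u$-expectation of $\Delta_n$ is at most
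\[
\epsilon_j=\lambda^{-1}\,\E\Big[\frac{1+m^\theta}{m}\sum_{k\ge1}k(1\wedge k\e^{-j})f[k]\Big].
\]
As $\sum_j(1+j)^2(1\wedge k\e^{-j})\le C(1+\log k)^3$, condition \eqref{logmom} gives $\sum_j(1+j)^2\epsilon_j<\infty$. Therefore
\[
\Q_u[1-W/u]\le\Q_u\Big[\sum_{n\ge0}\Delta_n\Big]\le C\sum_{j\ge0}(1+j)^2\epsilon_j\,\rho_j(u)<\infty .
\]
This shows that $W>0$. By dominated convergence, it also gives \eqref{bdry} once we know that $\rho_j(u)\to0$ as $u\downarrow0$ for each $j$.

Let $\sigma$ be the first time that $U_n\ge v=\e^{-j-1}$. Then $H_\theta(U_\sigma)\le1\le(u\e^{S_\sigma}/v)^\theta$, so
\[
\rho_j(u)\le\Q_u(\sigma<\infty)\le\frac{u^\theta}{v^\theta H_\theta(u)}\,\P_\theta\big(\sup\nolimits_nS_n\ge\log(v/u)\big).
\]
If $\sup_nS_n<\infty$ $\P_\theta$-almost surely, the right side tends to $0$, because $H_\theta(u)\ge u^\theta$. Otherwise $\sup_nS_n=\infty$ $\P_\theta$-almost surely. In that case $H_\theta(u)/u^\theta\uparrow\infty$ as $u\downarrow0$, since a bound $H_\theta(u)\le Cu^\theta$ would imply
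\[
1=\lambda^{-n}\E H_\theta(U_n(1))\le C\,\E_\theta[W_n^\theta]\le C\,\E_\theta\big[\exp(-\theta\max\nolimits_{i\le n}S_i)\big]\to0 .
\]
So $\rho_j(u)\to0$ in both cases.
\end{proof}

The last proof uses two standard facts about Bernstein functions \cite[Chapter 3]{ssv}: they are closed under finite pointwise limits, and their L\'evy--Khintchine representation is unique. Self-similar L\'evy measures play the same role in \cite{maillard}.

\begin{proof}[Proof of Theorem \ref{thm4}]
Suppose that $X\in a+d\mathbb Z$ almost surely. For a probability measure $\omega$ on $[0,d)$, put
\[
F_\omega(u)=\int_{[0,d)}\sum_{k\ge0}H_\theta(\e^{-r-kd})\big(1-\exp(-u\e^{r+kd})\big)\,\omega(\d r).
\]
This is the transform of a mixture of Poisson laws restricted to $E$, and the mixture has finite mass by \eqref{decay}. With $x=u\e^{r+kd}$, the terms of $F_\omega(u)/H_\theta(u)$ are $(1-\e^{-x})H_\theta(u/x)/H_\theta(u)$. As $u\downarrow0$, the ratio $H_\theta(u/x)/H_\theta(u)$ tends to $x^{-\theta}$ locally uniformly. It is at most $x^{-\theta}$ for $x\le1$, and at most $Cx^{-\kappa}$ for $x\ge1$. Since $\theta<1$, comparison with \eqref{pomega} shows that $F_\omega/H_\theta$ is bounded and that
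\[
F_\omega(u)/H_\theta(u)-p_\omega(\log u)\to0\qquad\text{as }u\downarrow0 .
\]
Now $\lambda^{-n}T^nF_\omega(u)=H_\theta(u)\,\Q_u[(F_\omega/H_\theta)(U_n)]$ and $\log U_n\in\log W_n+na+d\mathbb Z$. Lemma \ref{phase} therefore gives
\begin{equation}\label{osc}
\lambda^{-n}T^nF_\omega(u)-H_\theta(u)\,\Q_u[p_\omega(\log W+na)]\to0\qquad\text{as }n\to\infty .
\end{equation}
Note also that $x^\theta p_\omega(\log x)$ is a Bernstein function whose L\'evy measure is $\int\sum_{k\in\mathbb Z}\e^{-\theta(r+kd)}\delta_{\e^{r+kd}}\,\omega(\d r)$. Hence different $\omega$ give functions $p_\omega$ that are not proportional, and $p_{\delta_0}$ is not constant.

(i) Here $a=0$. By \eqref{osc}, $\lambda^{-n}T^nF_\omega$ converges to
\[
H^\omega(u)=H_\theta(u)\,\Q_u[p_\omega(\log W)].
\]
Lemma \ref{compact}, applied to $T^nF_\omega/T^nF_\omega(1)$, shows that $H^\omega/H^\omega(1)$ is the transform of a QSD with eigenvalue $\lambda$. By \eqref{bdry}, $H^\omega(u)\sim H_\theta(u)p_\omega(\log u)$ as $u\downarrow0$. So different $\omega$ give different QSDs.

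Conversely, let $H$ be the transform of a QSD with eigenvalue $\lambda$. By Lemma \ref{scale}, there is a sequence $v\to0$ with $\log v\in d\mathbb Z$ along which $H(vx)/H(v)\to h(x)=x^\theta p(\log x)$, where $p$ is $d$-periodic. The function $h$ is also the limit of the Bernstein functions $x\mapsto H(1-\e^{-vx})/H(v)$, so it is a Bernstein function. It has no constant or linear part, because $0<\theta<1$. The relation $h(\e^dx)=\e^{\theta d}h(x)$ determines its L\'evy measure from the restriction to $[1,\e^d)$. Hence $p$ is a multiple of some $p_\omega$.

Put $R=H/H_\theta$. Along our sequence, $R(w)/R(v)-p(\log w)\to0$ uniformly in $w\in[v/K,v]$, for each fixed $K$. Fix $u$, and apply \eqref{overshoot} first to $H$ and then to $H_\theta$. This gives
\begin{align*}
R(u)\big(1+O(K^{-\kappa})\big)&=\Q_u[R(U_{\tau_v});\,U_{\tau_v}\ge v/K]\\
&=R(v)\big(\Q_u[p(\log W_{\tau_v})]+O(K^{-\kappa})+o(1)\big).
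\end{align*}
As $v\to0$ we have $\tau_v\to\infty$, so $W_{\tau_v}\to W$. Letting $v\to0$ and then $K\to\infty$, we get $R(u)/R(v)\to\Q_u[p(\log W)]$ for every $u$. Thus $H$ is a multiple of $H^\omega$, and (i) is proved.

(ii) Take $\omega=\delta_0$, and let $\mu$ have transform $F_\omega/F_\omega(1)$. By \eqref{osc}, $\lambda^{-n}\P^\mu(Z_n>0)$ stays between two positive constants, so (b) holds. Choose a subsequence along which $na$ converges modulo $d$, say to $y$. Along it, the transform of $\Y_n\mu$ converges to a multiple of $H_\theta(u)\,\Q_u[p_\omega(\log W+y)]$. By \eqref{bdry}, the second factor is not constant in $u$. So the limit is not $\hat\nu_\theta$, and (a) fails.
\end{proof}

\end{document}
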